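\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\numberwithin{equation}{section}

\title[Axisymmetric Euler equations in critical spaces]{A short proof of global well-posedness for the axisymmetric Euler equations in critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abidi, Hmidi and Keraani on global axisymmetric Euler flows with data in $B^{1+3/p}_{p,1}$, $1\le p\le\infty$. The Lipschitz bound on the velocity is obtained from Weber's formula and the chain rule, in place of paradifferential estimates on the stretching term.
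\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$ and the pressure $\pi$ of an ideal incompressible fluid filling $\RR^3$ obey the Euler system
\begin{equation}\label{E}
\left\lbrace
\begin{array}{l}
\partial_tu+(u\cdot\nabla)u+\nabla\pi=0,\\
\diver u=0,\\
u_{|t=0}=u_0.
\end{array}
\right.
\end{equation}
It is locally well-posed in $H^s$ for $s>5/2$, and also in the critical Besov spaces $B^{1+3/p}_{p,1}$, which scale like the Lipschitz class. For the latter we refer to Chae \cite{Chae}, Zhou \cite{Zhou}, Pak and Park \cite{PP}, and to \cite{BCD,GLY} for the whole range $1\le p\le\infty$. Above the critical regularity, a solution persists as long as its vorticity $\omega=\curl u$ stays bounded \cite{BKM}. The proof of this criterion does not extend to the critical spaces, and a counterexample in $B^{5/4}_{12,1}$ is announced in \cite{BV}. In the plane, Vishik \cite{V} nevertheless obtained global critical solutions, by showing that the $B^0_{\infty,1}$ norm of a transported function grows at most linearly in $\int_0^t\|\nabla u\|_{L^\infty}$. Hmidi and Keraani \cite{HK} gave another proof, in which each dyadic block of the data is evolved separately.

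We call a vector field \emph{axisymmetric} (without swirl) if, in the cylindrical basis $(e_r,e_\theta,e_z)$,
$$
u=u^r(r,z)e_r+u^z(r,z)e_z,\qquad x=(x_1,x_2,z),\quad r=(x_1^2+x_2^2)^{1/2}.
$$
For such flows $\omega=\omega^\theta e_\theta$, and $\omega^\theta/r$ is constant along trajectories. Ukhovskii and Yudovich \cite{UY} deduced global existence from this fact. Shirota and Yanagisawa \cite{SY} reached $H^s$, $s>5/2$, by estimating $u^r/r$, and Danchin \cite{D} worked with $\omega_0/r$ in the Lorentz space $L^{3,1}$. The critical case was settled by Abidi, Hmidi and Keraani, first under an additional assumption on $\omega_0$ \cite{AHK0} and then in the following form \cite{AHK}.

\begin{theo}\label{main}
Let $1\le p\le\infty$ and let $u_0\in B^{1+3/p}_{p,1}$ be axisymmetric and divergence free, with $\omega_0/r\in L^{3,1}$. Then \eqref{E} admits a unique global solution $u\in\mathcal C(\RR_+;B^{1+3/p}_{p,1})$.
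\end{theo}

\begin{rema}
For $p=\infty$ uniqueness requires, as usual, a normalization of the pressure; see \eqref{pressure}. The growth rate found in \cite{AHK} is recovered in Remark \ref{rate}.
\end{rema}

Our purpose is to give a simpler proof of this theorem. The only earlier proof we know in this generality is that of \cite{AHK}, on which recent work such as \cite{DJ} still relies. There, each block $\Delta_q\omega_0$ is evolved by the linear vorticity equation, and the main task is to show that it remains concentrated near the frequency $2^q$. This takes endpoint transport estimates in $B^{-1}_{\infty,\infty}$ and $B^1_{\infty,1}$, two paraproduct decompositions of the stretching term, a commutator with $1/x_2$, and a lemma on anisotropic dilations in $B^0_{\infty,1}$.

We replace all of these by one identity. If $Y$ is the inverse of the flow and $v$ is any axisymmetric field, with $\curl v=\alpha\,re_\theta$, then
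\begin{equation}\label{idea}
\curl\big((DY)^{T}v\circ Y\big)=(\alpha\circ Y)\,re_\theta .
\end{equation}
The left-hand side is a derivative of a bounded field, which controls the low frequencies. The right-hand side contains no derivative of $Y$, so it can be differentiated once more, which controls the high frequencies. Its size involves only the ratio $r/(r\circ Y)$, which controls the frequencies in between.

Identity \eqref{idea} is the axisymmetric form of the classical formulas of Cauchy and Weber \cite{W,C}. The splitting of the data and the final logarithmic summation are those of \cite{V,HK,AHK}; for scalar transport, blockwise estimates through the flow map go back to \cite{V} and appear also in \cite{R}. The bound on $u^r/r$ is due to \cite{SY,D}, and we include a brief derivation which needs no decay of $u$. What we add is the use of \eqref{idea} on each block of the initial \emph{velocity}. Apart from textbook inequalities, we quote only the local theory of \eqref{E} for general data. No result on axisymmetric flows and no logarithmic transport estimate is assumed, and we work directly with the critical solution, without regularizing it.

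Section 2 fixes the notation. Section 3 proves \eqref{idea} and the three bounds it implies, and Section 4 contains the proof of Theorem \ref{main}. The local theory is recalled in the appendix.

\section{Notations and preliminaries}

We write $a\lesssim b$ for $a\le Cb$, where $C$ is a constant depending at most on $p$. Matrices carry the operator norm, and $\|\cdot\|_\infty$ is the norm of $L^\infty(\RR^3)$.

\medskip
$\bullet$ Fix a radial $\chi\in\mathcal D(\RR^3)$ equal to $1$ near the origin, and put $\varphi=\chi(\cdot/2)-\chi$. For $j\in\ZZ$ let $\dot\Delta_j=\varphi(2^{-j}D)$ and $\dot S_j=\chi(2^{-j}D)$. Set $\Delta_{-1}=\dot S_0$ and $\Delta_q=\dot\Delta_q$ for $q\ge0$. Then
$$
\|u\|_{B^s_{p,1}}=\sum_{q\ge-1}2^{qs}\|\Delta_qu\|_{L^p}.
$$
Bernstein's inequalities \cite[Lemma 2.1]{BCD} give $\|\nabla^k\Delta_qu\|_\infty\lesssim2^{kq}\|\Delta_qu\|_\infty$ for $k=1,2$, and the embeddings $B^{1+3/p}_{p,1}\hookrightarrow B^1_{\infty,1}\hookrightarrow C^1_b$.

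\medskip
$\bullet$ If $f^*$ is the nonincreasing rearrangement of $|f|$, then $\|f\|_{L^{3,1}}=\int_0^\infty s^{-2/3}f^*(s)\,ds$. This quantity is invariant under measure preserving changes of variables. The rearrangement of $|\cdot|^{-2}$ is a multiple of $s^{-2/3}$, so the Hardy--Littlewood inequality $\int|fg|\le\int f^*g^*$ yields
\begin{equation}\label{HL}
\int_{\RR^3}\frac{|f(y)|}{|x-y|^2}\,dy\lesssim\|f\|_{L^{3,1}},\qquad x\in\RR^3.
\end{equation}

\medskip
$\bullet$ The pressure in \eqref{E} is always understood to be given by\footnote{For $p<\infty$ this is no restriction. If $u\in\mathcal C([0,T];B^{1+3/p}_{p,1})$ solves \eqref{E} with some pressure, and $\nabla\pi$ is defined by \eqref{pressure}, then $u(t)-u_0+\int_0^t(u\cdot\nabla u+\nabla\pi)\,d\tau$ is curl free, divergence free and in $L^p$, hence zero.}
\begin{equation}\label{pressure}
\nabla\pi=\nabla(-\Delta)^{-1}\diver(u\cdot\nabla u):=\sum_{j\in\ZZ}\dot\Delta_j\nabla(-\Delta)^{-1}\diver(u\cdot\nabla u).
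\end{equation}
For a divergence free $u\in C^1_b$ we have $\diver(u\cdot\nabla u)=\sum\partial_i\partial_k(u^iu^k)=\sum\partial_iu^k\partial_ku^i$. Hence the series converges uniformly, and
\begin{equation}\label{pinfty}
\|\nabla\pi\|_\infty\lesssim\sum_{j\in\ZZ}\min\big(2^j\|u\|_\infty^2,\,2^{-j}\|\nabla u\|_\infty^2\big)\lesssim\|u\|_\infty\|\nabla u\|_\infty .
\end{equation}

\medskip
$\bullet$ The operator $\dot\Delta_j\nabla(-\Delta)^{-1}\curl$ is the convolution with $K_j=2^{3j}K(2^j\cdot)$, where $K$ is a tensor-valued Schwartz function with $\int K=0$. In particular
\begin{equation}\label{kernel}
\sum_{j\in\ZZ}|K_j(y)|\lesssim\sum_{j\in\ZZ}2^{3j}(1+2^j|y|)^{-4}\lesssim|y|^{-3}.
\end{equation}

\begin{lemm}\label{BS}
\textnormal{i)} If $u\in B^1_{\infty,1}$ is divergence free, then $\nabla u=\sum_{j\in\ZZ}K_j\star\curl u$, with uniform convergence.

\textnormal{ii)} If $w$ is bounded and $f=\curl w$ is bounded and Lipschitz, then
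$$
\|K_j\star f\|_\infty\lesssim\min\big(2^j\|w\|_\infty,\ \|f\|_\infty,\ 2^{-j}\|\nabla f\|_\infty\big).
$$
\end{lemm}

\begin{proof}
i) Since $-\Delta u=\curl\curl u$, we have $K_j\star\curl u=\dot\Delta_j\nabla u$. These blocks sum to $\nabla u$, because $\nabla u\in B^0_{\infty,1}$ and $\|\dot S_j\nabla u\|_\infty\lesssim2^j\|u\|_\infty\to0$ as $j\to-\infty$.

ii) The second bound is Young's inequality. For the first, let the curl fall on $K_j$. For the third, write $K_j\star f(x)=\int K_j(y)\big(f(x-y)-f(x)\big)dy$.
\end{proof}

\section{Geometric properties of the vorticity}

Let $J$ be the matrix defined by $Jx=(-x_2,x_1,0)=re_\theta$, so that $e^{\eta J}$ is the rotation of angle $\eta$ about the vertical axis. A continuous field $v$ is axisymmetric if and only if
\begin{equation}\label{sym}
v(Rx)=Rv(x)\quad\hbox{for every orthogonal matrix $R$ with $Re_z=e_z$.}
\end{equation}
Indeed, the rotations express that the cylindrical components do not depend on $\theta$, and the reflections that $v^\theta=0$. Convolution with a radial function preserves \eqref{sym}, so the blocks $\Delta_qv$ of a bounded axisymmetric field are axisymmetric.

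If $v$ is axisymmetric and $C^1$, then off the axis
\begin{equation}\label{alpha}
\curl v=\alpha_v\,Jx,\qquad\alpha_v:=(\partial_zv^r-\partial_rv^z)/r .
\end{equation}
Thus $\curl v$ changes sign under $(x_1,x_2)\mapsto(-x_1,-x_2)$, and by continuity it vanishes on the axis.

For a $C^1$ map $Y:\RR^3\to\RR^3$ we denote by
$$
Y^*v=(DY)^Tv\circ Y=\sum_{k=1}^3(v^k\circ Y)\,\nabla Y^k
$$
the pull-back of $v$ as a one-form. The next proposition is the main step of the paper.

\begin{prop}\label{key}
Let $Y$ be a $C^1$ diffeomorphism of $\RR^3$ with $\det DY=1$, which commutes with the rotations $e^{\eta J}$. Let $v$ be a $C^1$ axisymmetric field and $\Omega=\curl v$.
\begin{itemize}
\item[i)] The distribution $\curl Y^*v$ is a continuous field, and off the axis
$$
\curl Y^*v=(\alpha_v\circ Y)\,Jx .
$$
\item[ii)] Suppose moreover that $v\in C^2_b$, and that $|DY|\le L$ and $r\le M\,(r\circ Y)$ on $\RR^3$ for some constants $L,M\ge1$. Then
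\begin{gather*}
\|Y^*v\|_\infty\le L\|v\|_\infty,\qquad\|\curl Y^*v\|_\infty\le M\|\Omega\|_\infty,\\
\|\nabla\curl Y^*v\|_\infty\le3LM\|\nabla\Omega\|_\infty .
\end{gather*}
\end{itemize}
\end{prop}

\begin{proof}
i) For $C^1$ functions $g,h$ one has $\curl(g\nabla h)=\nabla g\times\nabla h$, as is seen by mollifying $h$. Therefore
$$
\curl Y^*v=\sum_{k,l}\big((\partial_lv^k)\circ Y\big)\,\nabla Y^l\times\nabla Y^k=\sum_{(m,l,k)}(\Omega^m\circ Y)\,\nabla Y^l\times\nabla Y^k,
$$
where the last sum is over the cyclic permutations of $(1,2,3)$. This field is continuous. Taking its scalar product with each $\nabla Y^m$ and using $\det DY=1$, we find
$$
DY\,\curl Y^*v=\Omega\circ Y .
$$
Next, $Y$ maps the axis onto itself, since the axis is the set of fixed points of the rotations. Differentiating $Y(e^{\eta J}x)=e^{\eta J}Y(x)$ at $\eta=0$ gives $DY(x)Jx=JY(x)$. So, off the axis,
$$
\Omega\circ Y=(\alpha_v\circ Y)\,JY=DY\big((\alpha_v\circ Y)\,Jx\big),
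$$
and i) follows because $DY$ is invertible.

ii) The first bound is clear, and the second follows from i) and $r|\alpha_v|=|\Omega|$. As $\Omega$ vanishes on the axis, $|\Omega|\le r\|\nabla\Omega\|_\infty$. Together with $D\Omega=\alpha_vJ+Jx\otimes\nabla\alpha_v$, this gives
$$
|\alpha_v|\le\|\nabla\Omega\|_\infty,\qquad r|\nabla\alpha_v|\le2\|\nabla\Omega\|_\infty .
$$
By i) and the chain rule we have, off the axis,
$$
|D\curl Y^*v|\le|\alpha_v\circ Y|+L\,r\,|(\nabla\alpha_v)\circ Y|\le(1+2LM)\|\nabla\Omega\|_\infty .
$$
A continuous field which is $C^1$ with bounded derivative outside a line of $\RR^3$ is Lipschitz on $\RR^3$, with the same bound. This proves the third estimate.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $u\in\mathcal C([0,T^*);B^{1+3/p}_{p,1})$ be the unique maximal solution given by Proposition \ref{local}, and put
$$
V(t)=\int_0^t\|\nabla u(\tau)\|_\infty\,d\tau .
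$$
By the same proposition, it is enough to prove that $V$ is bounded on bounded subsets of $[0,T^*)$.

For $R$ as in \eqref{sym}, the field $R^{-1}u(t,Rx)$ is a solution with the same data. Hence $u(t)$ is axisymmetric, by uniqueness. The fields $u$, $\nabla u$ and $\nabla\pi$ are continuous in $(t,x)$, so \eqref{E} shows that $u$ is $C^1$ in $(t,x)$. Let $X_t$ be its flow,
$$
\partial_tX_t=u(t,X_t),\qquad X_0=\mathrm{Id},\qquad\hbox{and let}\quad Y_t=X_t^{-1}.
$$
By the standard theory of ordinary differential equations, $X_t$ and $Y_t$ are $C^1$ diffeomorphisms with Jacobian $1$, they commute with the rotations $e^{\eta J}$, and
\begin{equation}\label{L}
|DY_t|\le e^{V(t)}.
\end{equation}

\subsection{Some a priori estimates}
The following facts are known. We check them at the regularity at hand.

\begin{prop}\label{apriori}
There is an absolute constant $C$ such that, with $\kappa=C\|\omega_0/r\|_{L^{3,1}}$, the following hold for $0\le t<T^*$.
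\begin{itemize}
\item[i)] Weber's formula: $\omega(t)=\curl Y_t^*u_0$. In particular $\alpha_{u(t)}=\alpha_{u_0}\circ Y_t$.
\item[ii)] Radial velocity: $|u^r(t)|\le\kappa r$.
\item[iii)] Radial stretching: $r\le e^{\kappa t}\,(r\circ Y_t)$.
\end{itemize}
\end{prop}

\begin{proof}
i) Normalize $\pi(t,0)=0$. From $\partial_t(u\circ X_t)=-(\nabla\pi)\circ X_t$ and $\partial_t\nabla X_t^k=\nabla(u^k\circ X_t)$ we get
$$
\partial_t\big(X_t^*u(t)\big)=\nabla\big[(\tfrac12|u|^2-\pi)\circ X_t\big].
$$
Thus $X_t^*u(t)=u_0+\nabla\phi_t$ with $\phi_t\in C^1$. Applying $Y_t^*$ gives $u(t)=Y_t^*u_0+\nabla(\phi_t\circ Y_t)$. It remains to take the curl and to use Proposition \ref{key} i).

ii) Write $\alpha=\alpha_{u(t)}$. By symmetry we may consider a point $x=(r,0,z)$ with $r>0$. Since $u^2=x_2u^r/r$, at this point $u^r/r=\partial_2u^2$. Now $\omega^3=0$, so $-\Delta u^2=\partial_3\omega^1$, and the formula for $\partial_2u^2$ in Lemma \ref{BS} i) involves only the component $\omega^1$. As $x_2=0$, we have $|\omega^1(y)|=|y_2\alpha(y)|\le|x-y||\alpha(y)|$. Hence \eqref{kernel} and \eqref{HL} give
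$$
\Big|\frac{u^r}{r}(x)\Big|\lesssim\int_{\RR^3}\frac{|\omega^1(y)|}{|x-y|^3}\,dy\le\int_{\RR^3}\frac{|\alpha(y)|}{|x-y|^2}\,dy\lesssim\|\alpha\|_{L^{3,1}} .
$$
The last norm equals $\|\omega_0/r\|_{L^{3,1}}$ by i), because $Y_t$ preserves the measure.

iii) The flow preserves the axis and its complement. Off the axis, $\partial_t(r\circ X_t)=u^r(t,X_t)\le\kappa\,(r\circ X_t)$. So $r\circ X_t\le e^{\kappa t}r$, and we compose with $Y_t$.
\end{proof}

\subsection{Lipschitz estimate of the velocity}

\begin{prop}\label{lip}
For $0\le t<T^*$ we have
$$
\|\nabla u(t)\|_\infty\le C\|u_0\|_{B^1_{\infty,1}}\,e^{\kappa t}\big(1+V(t)\big).
$$
\end{prop}

\begin{proof}
Fix $t$, and let $L=e^{V(t)}$ and $M=e^{\kappa t}$. For $q\ge-1$ put
$$
b_q=2^q\|\Delta_qu_0\|_\infty,\qquad w_q=Y_t^*\Delta_qu_0,\qquad f_q=\curl w_q .
$$
By \eqref{L} and Proposition \ref{apriori} iii), we may apply Proposition \ref{key} ii) to the axisymmetric field $\Delta_qu_0$. With Bernstein's inequality this gives
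$$
\|w_q\|_\infty\le L2^{-q}b_q,\qquad\|f_q\|_\infty\lesssim Mb_q,\qquad\|\nabla f_q\|_\infty\lesssim LM2^qb_q .
$$
In particular $\sum w_q$ and $\sum f_q$ converge uniformly. The first sum is $Y_t^*u_0$, so the second is $\omega(t)$ by Weber's formula. Lemma \ref{BS} ii) turns the three bounds into
$$
\|K_j\star f_q\|_\infty\lesssim Mb_q\min\big(1,L2^{-|j-q|}\big),\qquad j\in\ZZ .
$$
Since $\sum_{n\in\ZZ}\min(1,L2^{-|n|})\lesssim1+\log L$, Lemma \ref{BS} i) yields
$$
\|\nabla u(t)\|_\infty\le\sum_{q\ge-1}\sum_{j\in\ZZ}\|K_j\star f_q\|_\infty\lesssim M(1+\log L)\sum_{q\ge-1}b_q,
$$
which is the claim.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Proposition \ref{lip} says that $V'\le C\|u_0\|_{B^1_{\infty,1}}e^{\kappa t}(1+V)$. Therefore
\begin{equation}\label{Vbound}
1+V(t)\le\exp\big(C\|u_0\|_{B^1_{\infty,1}}\,t\,e^{\kappa t}\big),\qquad0\le t<T^*,
\end{equation}
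and Proposition \ref{local} gives $T^*=\infty$.
\end{proof}

\begin{rema}\label{rate}
The growth rate of \cite{AHK} follows by adding Serfati's argument \cite{S}, as is done there. Let $C_0$ denote constants depending on the data, and let $F(t)=\int_0^t\|u\|_\infty^2\,d\tau$. By \eqref{E} and \eqref{pressure}, $\|\dot S_j\partial_tu\|_\infty\lesssim2^j\|u\|_\infty^2$, while $\|u-\dot S_ju\|_\infty\lesssim2^{-j}\|\omega\|_\infty$. Optimizing in $j\in\ZZ$ gives
$$
F'(t)=\|u(t)\|_\infty^2\lesssim\|u_0\|_\infty^2+\|\omega(t)\|_\infty F(t).
$$
Proposition \ref{apriori} shows that $\|\omega(t)\|_\infty\le e^{\kappa t}\|\omega_0\|_\infty$, so $\|u(t)\|_\infty\le C_0e^{\exp C_0t}$. The same bound holds for $\|\nabla u(t)\|_\infty$, by \eqref{Vbound} and Proposition \ref{lip}. Then \eqref{growth} gives $\|u(t)\|_{B^{1+3/p}_{p,1}}\le C_0e^{e^{\exp C_0t}}$.
\end{rema}

\appendix
\section{Appendix}

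No symmetry is assumed here. Let $1\le p\le\infty$, $s=1+3/p$ and $B=B^s_{p,1}$, and write $\|u\|_{W^{1,\infty}}=\|u\|_\infty+\|\nabla u\|_\infty$. We quote three standard results, in which $u_0,u,v\in B$ are divergence free.

\begin{itemize}
\item[(a)] For each $\rho>0$ there is $T(\rho)>0$ such that, if $\|u_0\|_B\le\rho$, then \eqref{E} has a unique solution in $\mathcal C([0,T(\rho)];B)$. See \cite[Theorem 7.1]{BCD} or \cite[Theorem 1.1]{GLY}.
\item[(b)] The pressure satisfies \cite[Lemma 2.1]{GLY}
$$
\|\nabla(-\Delta)^{-1}\diver(u\cdot\nabla v)\|_B\lesssim\|u\|_{W^{1,\infty}}\|v\|_B+\|v\|_{W^{1,\infty}}\|u\|_B .
$$
\item[(c)] The commutators satisfy \cite[Lemma 2.100]{BCD}
$$
\sum_{q\ge-1}2^{qs}\big\|[u\cdot\nabla,\Delta_q]u\big\|_{L^p}\lesssim\|\nabla u\|_\infty\|u\|_B .
$$
\end{itemize}
They imply the usual continuation criterion.

\begin{prop}\label{local}
For every divergence free $u_0\in B$, the system \eqref{E} has a unique maximal solution $u\in\mathcal C([0,T^*);B)$, and $\nabla\pi\in\mathcal C([0,T^*);B)$. If $T^*<\infty$, then $\int_0^{T^*}\|\nabla u\|_\infty\,dt=\infty$.
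\end{prop}

\begin{proof}
The first sentence follows from (a) and (b). We integrate
$$
(\partial_t+u\cdot\nabla)\Delta_qu=[u\cdot\nabla,\Delta_q]u-\Delta_q\nabla\pi
$$
along the flow, which preserves the measure, then take $L^p$ norms and sum with the weights $2^{qs}$. By (b), (c) and Gronwall's lemma,
\begin{equation}\label{growth}
\|u(t)\|_B\le\|u_0\|_B\exp\Big(C\int_0^t\|u\|_{W^{1,\infty}}\,d\tau\Big).
\end{equation}
In the same way, \eqref{E} and \eqref{pinfty} give $\|u(t)\|_\infty\le\|u_0\|_\infty\exp\big(C\int_0^t\|\nabla u\|_\infty\,d\tau\big)$. If both $T^*$ and $\int_0^{T^*}\|\nabla u\|_\infty\,dt$ were finite, $u$ would therefore be bounded in $B$ on $[0,T^*)$, and (a) would extend it beyond $T^*$.
\end{proof}

\end{document}
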